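\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\Pn}{\mathsf{P}_n}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\logit}{logit}

\title{A Short Proof, and a Correction, of Asymptotic Normality for
Covariate Adjustment by Machine Learning in Randomized Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariate adjustment increases the power of a trial only if the standard
error reflects the precision gained. Williams, Rosenblum and D\'iaz (2021)
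state that a targeted estimator of a survival probability, divided by its
usual standard error, is asymptotically standard normal even when the
prediction algorithm converges to a wrong limit. We give a short derivation
of the limit law under their assumptions. It rests on one exact identity:
with Kaplan--Meier weights, the estimating equation does not change when
constants are added to the predictions. The derivation proves their theorem
for ordinal outcomes, and for time-to-event outcomes in every case in which
it is true. It also shows that the theorem is false as stated. With censoring
during follow-up the standard error can be too large, and we give an example
with two time points in which the limit is $N(0,17/18)$. Centering the
predictions in the variance formula restores the standard normal limit, for
the same estimator and with no additional assumption.
\end{abstract}

\section{Introduction}

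Randomized trials record many baseline variables that predict the outcome.
Adjusting for them can reduce the number of participants needed, and machine
learning makes it possible to pre-specify the adjustment without knowing which
variables matter. Since nobody can promise that a prediction algorithm will
find the true regression function, confidence intervals should remain correct
when it does not.

\citet{MvdL} proposed a targeted minimum loss based estimator (TMLE) of the
survival probability in each study arm. \citet{WRD}, henceforth WRD, combined
it with parametric or cross-fitted prediction algorithms. Their main theorem
says that, if censoring is completely at random and the predictions have some
limit, then the TMLE is asymptotically normal and the empirical second moment
of its estimating function is a consistent variance estimator. Their proof
uses a first order expansion imported from another paper, a double robustness
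proposition, a linearization of the censoring estimator, a telescoping lemma,
and a maximal inequality for bracketing numbers.

For uncensored outcomes, \citet{Bannick} and \citet{VDV} obtain exact Wald-type
inference with misspecified machine learning. \citet{VDV} show that estimating
the randomization probability calls for a variance correction in the augmented
weighted estimator, but not in the TMLE. Our correction is the analogue of
theirs at each censoring time. \citet{Kim} adapt the procedure of WRD to
stratified trials; their variance estimator has a correction for the strata
but none for the estimation of censoring. That maximum likelihood estimation of
the weights makes the usual variance estimator conservative is classical
\citep{vdLR,Tsiatis}. The closest algebra to ours is in \citet{Xu}. They
display the two forms of the estimating function of \citet{RR} that we use,
choose censoring weights by a balance equation like \eqref{eq:balance} below,
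and show that a Kaplan--Meier estimator results when the working models ignore
the covariates \citep[see also][]{SD}.

In Section~\ref{sec:asymp} we state the exact limit of the statistic of WRD.
The proof consists of three substitutions in the estimating equation and uses
none of the five tools listed above. For cross-fitted algorithms it needs only
Taylor's formula, second moment bounds and the central limit theorem. For
parametric models fitted on the whole sample it uses textbook facts about
Donsker classes, as WRD do.

We do not prove the theorem of WRD exactly as printed, because that statement
is false; Section~\ref{sec:example} gives a counterexample. We prove that its
conclusion holds if and only if an explicit sum of squares vanishes, and that
it always holds after a small change to the variance estimator. All references
to WRD are to the 2021 arXiv version.

\section{Estimands}

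We observe $n$ independent copies of
$O=(W,A,\Delta=\one\{Y\le C\},\widetilde Y=\min(Y,C))$. Here $W$ is a vector of
baseline variables, the study arm $A$ is independent of $W$, the outcome $Y$ is
a positive integer, and $C\in\{0,\dots,K\}$ is a censoring time. An ordinal
outcome is the special case $C\in\{0,K\}$, where $C=0$ means that $Y$ is
missing. Fix an arm $a$ and a time $k\in\{1,\dots,K\}$, and let
\[
S(u)=\P(Y>u\mid A=a),\qquad \theta=S(k),\qquad Z=\one\{Y>k\}.
\]
The estimand is $\theta$. Put $g_0=1$ and $g_u=\P(A=a,\,C\ge u)$ for $u\ge1$.
We assume $g_k>0$, since otherwise the weights below are undefined. We also
assume $0<\theta<1$; the remark that closes Appendix~\ref{app:proof} shows that
this loses nothing. We write $\Pn$ for the sample mean and $\|\cdot\|$ for the
$L_2(\P)$ norm.

\section{Estimators}

\subsection{Prediction algorithms}

Let $m(u,W)=\P(Y=u\mid Y\ge u,A=a,W)$ be the conditional hazard. A prediction
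algorithm returns a vector $\widehat m(W)\in(0,1)^k$ of fitted hazards. Under
cross-fitting, the sample is split independently of the data into a fixed
number $J$ of folds, and $\widehat m_j$ is trained on the observations outside
fold $j$. In any sample mean, $\widehat m$ then stands for $\widehat m_j(W_i)$
when participant $i$ is in fold $j$.

\subsection{Targeted minimum loss based estimation}

Set $V_0=1$ and, for $1\le u\le k$, define the observed indicators
\[
X_u=\one\{A=a,\ C\ge u,\ Y\ge u\},\qquad V_u=\one\{A=a,\ C\ge u,\ Y>u\}.
\]
Thus $X_u$ marks the risk set at time $u$, and $L_u=X_u-V_u$ marks an event.
Let $\widehat g_u$ be the proportion of participants in arm $a$ times the
Kaplan--Meier estimate of $\P(C\ge u\mid A=a)$. As in the supplement of WRD, a
participant with an event at time $u$ is not at risk of censoring at that time.
Explicitly,
\begin{equation}\label{eq:km}
\widehat g_0=1,\qquad
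\widehat g_{u+1}=\widehat g_u\,\frac{\Pn X_{u+1}}{\Pn V_u}.
\end{equation}
For an ordinal outcome, $\widehat g_u$ is the proportion of participants who
are in arm $a$ and have an observed outcome, for every $u\ge1$.

For a vector of hazards $x\in[0,1]^k$, let $Q_u(x)=\prod_{t=u+1}^k(1-x_t)$, so
that $Q_k=1$. The TMLE starts from $x=\widehat m(W)$ and repeatedly applies the
update
\begin{equation}\label{eq:update}
\logit x_u\ \longmapsto\ \logit x_u-\varepsilon\,Q_u(x)/\widehat g_u,
\qquad u=1,\dots,k.
\end{equation}
At each iteration the scalar $\varepsilon$ is fitted by logistic regression of
$L_u$, pooling all rows with $X_u=1$. Call the final hazards $\widetilde m(W)$
and put $\widetilde q_u=Q_u(\widetilde m(W))$. The estimator is
$\widetilde\theta=\Pn\widetilde q_0$.

For functions $h=(h_0,\dots,h_k)$ of $W$ with $h_k=1$, define
\begin{equation}\label{eq:psi}
\psi(h,g)=h_0+\sum_{u=1}^k\frac{V_uh_u-X_uh_{u-1}}{g_u}
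=\frac{V_k}{g_k}+\sum_{u=0}^{k-1}M_uh_u,
\qquad M_u=\frac{V_u}{g_u}-\frac{X_{u+1}}{g_{u+1}}.
\end{equation}
The second form collects the terms of the first by $h_u$. Since
$V_u\widetilde q_u-X_u\widetilde q_{u-1}
=-X_u\widetilde q_u(L_u-\widetilde m_u)$, the estimated influence function that
WRD call $D_{\widetilde\eta}$ equals
$\psi(\widetilde q,\widehat g)-\widetilde\theta$. Their variance estimator is
\[
\widetilde\sigma^2=\Pn\{\psi(\widetilde q,\widehat g)-\widetilde\theta\}^2 .
\]
WRD take it as part of the definition of the TMLE that
$\Pn D_{\widetilde\eta}=0$, and their proof uses this. We need only
\begin{equation}\tag{E}\label{eq:E}
\widetilde\theta=\Pn\psi(\widetilde q,\widehat g)+o_P(n^{-1/2}).
\end{equation}

Write $\widehat M_u$ for $M_u$ with $\widehat g$ in place of $g$. The recursion
\eqref{eq:km} says exactly that
\begin{equation}\label{eq:balance}
\Pn\widehat M_u=0,\qquad u=0,\dots,k-1.
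\end{equation}
So $\Pn\psi(h,\widehat g)$ \emph{does not change when arbitrary constants are
added to $h_0,\dots,h_{k-1}$}. The variance estimator $\widetilde\sigma^2$ has
no such invariance. These two facts give the proof and the counterexample,
respectively.

\subsection{Confidence intervals and hypothesis tests}\label{sec:asymp}

We keep the labels of WRD. Their A2, consistency of $\widehat m$, is not
assumed.
\begin{description}
\item[A1.] $C\indep(Y,W)\mid A=a$.
\item[A3.] $\|\widehat m-m_1\|=o_P(1)$, in each fold if cross-fitting is used,
for a fixed $m_1$ with values in $(\delta,1-\delta)^k$, where $\delta>0$. The
limit $m_1$ may differ from $m$.
\item[A4, A5.] The weights are those in \eqref{eq:km}.
\item[A6.] Either $\widehat m$ is cross-fitted, or, with probability tending to
one, its coordinates lie in a fixed Donsker class.
\item[A7.] The coefficients
$\widehat\varepsilon_1,\dots,\widehat\varepsilon_{i_{\max}}$ of the successive
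updates converge in probability to finite constants.
\end{description}
Here A6 and A7 are in the form in which the proof of WRD uses them. They assume
a parametric model and obtain the Donsker property from Example~19.7 of
\citet{vdV}, and they assume the conditions of his Theorem~5.7 in order to
obtain A7. We also allow the cap $i_{\max}$ on the number of iterations to be
removed. In that case A7 means convergence in $\ell_1$ of the sequence of
coefficients, padded with zeros.

Under these assumptions $\widetilde m$ has a limit $m^*$
(Appendix~\ref{app:update}). Let $q_u=Q_u(m^*(W))$. This is the limiting
prediction of $Z$ for a participant who has survived past time $u$. For
$0\le u<k$, define the bias and variance of its error, and a weight, by
\begin{gather*}
b_u=\E(q_u-Z\mid Y>u,A=a),\qquad v_u=\var(q_u-Z\mid Y>u,A=a),\\
\lambda_u=S(u)\left(\frac1{g_{u+1}}-\frac1{g_u}\right)\ge0 .
\end{gather*}
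Estimate the bias by
$\widehat b_u=\{\Pn(V_u\widetilde q_u)-\widehat g_u\widetilde\theta\}/\Pn V_u$,
set $b_k=\widehat b_k=0$, and define the centered variance estimator
\[
\widehat\sigma^2
=\Pn\{\psi(\widetilde q-\widehat b,\widehat g)-\widetilde\theta\}^2 .
\]

\begin{theorem}\label{thm:main}
Assume A1, A3--A7 and \eqref{eq:E}, and let
\[
\sigma^2=\theta(1-\theta)+\sum_{u=0}^{k-1}\lambda_uv_u,\qquad
\tau^2=\sigma^2+\sum_{u=1}^{k-1}\lambda_ub_u^2 .
\]
Then $\sqrt n(\widetilde\theta-\theta)\rightsquigarrow N(0,\sigma^2)$, and
$\widetilde\sigma^2\to\tau^2$ and $\widehat\sigma^2\to\sigma^2$ in probability.
Consequently
\[
\frac{\sqrt n(\widetilde\theta-\theta)}{\widetilde\sigma}
\rightsquigarrow N\!\left(0,\frac{\sigma^2}{\tau^2}\right),
\qquad
\frac{\sqrt n(\widetilde\theta-\theta)}{\widehat\sigma}
\rightsquigarrow N(0,1).
\]
\end{theorem}

Theorem~1 of WRD asserts that the first of these two limits is $N(0,1)$. For
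$u\ge1$ we have $g_u-g_{u+1}=\P(A=a,C=u)$. Hence \emph{their assertion holds if
and only if $b_u=0$ at every $u\in\{1,\dots,k-1\}$ with $\P(C=u\mid A=a)>0$.}
In particular it holds, however wrong $m_1$ is, for all ordinal outcomes, for
$k=1$, and whenever nobody is censored at times $1,\dots,k-1$. It also holds if
$m^*=m$. In all remaining cases their intervals are asymptotically
conservative.

The single coefficient in \eqref{eq:update} removes one bias, namely $b_0$. One
coefficient for each time removes them all. This suggests targeting backwards
in time, as in \citet{BR} and \citet{vdLG}.

\begin{corollary}\label{cor:back}
Replace the pooled iteration by $k$ updates, for $u=k,k-1,\dots,1$ in this
order, each applying \eqref{eq:update} to coordinate $u$ alone with
$\varepsilon$ fitted on the rows of time $u$. Under A1 and A3--A7, equation
\eqref{eq:E} holds exactly and
$\sqrt n(\widetilde\theta-\theta)/\widetilde\sigma\rightsquigarrow N(0,1)$.
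\end{corollary}

\section{A counterexample}\label{sec:example}

Take $K=k=2$ and let $W,A,Y,C$ be independent. Let $\P(A=1)=1/2$, let $C$ be
uniform on $\{1,2\}$, and let $Y=1,2,3$ with probabilities $1/4,1/2,1/4$, where
$Y=3$ means no event during follow-up. Then
\[
S(1)=\tfrac34,\quad\theta=\tfrac14,\quad m(1)=\tfrac14,\quad m(2)=\tfrac23,
\quad g_1=\tfrac12,\quad g_2=\tfrac14 .
\]
By \eqref{eq:km}, the Kaplan--Meier estimator of $\theta$ is
$\widehat S=\prod_{u=1}^2\Pn V_u/\Pn X_u=\Pn V_2/\widehat g_2$. As the working
model take a constant hazard in each arm, estimated by
$\widehat m_1=\widehat m_2=1-\widehat S^{1/2}$. This is an estimator in a
one-parameter model, and it converges to $1/2$. So A1 and A3--A6 hold.

The predictions $\widehat q_u=Q_u(\widehat m)$ do not depend on $W$. Therefore
\eqref{eq:psi} and \eqref{eq:balance} give
$\Pn\psi(\widehat q,\widehat g)=\widehat S=\widehat q_0$. The difference of the
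two sides is the score of the logistic regression at $\varepsilon=0$. Hence
every iteration returns $\widehat\varepsilon=0$, equation \eqref{eq:E} holds
exactly, and $\widetilde\theta=\widehat S$. The regularity conditions that WRD
impose for A7 hold too: the mean log-likelihood converges, uniformly on compact
intervals, to a strictly concave function maximized at zero.

We can now find the limit without Theorem~\ref{thm:main}. By Greenwood's
formula, the asymptotic variance of $\widetilde\theta=\widehat S$ is
\[
\theta^2\sum_{u=1}^2\frac{m(u)}{g_uS(u)}
=\frac1{16}\left(\frac23+\frac{32}3\right)=\frac{17}{24}.
\]
On the other hand, $D_{\widetilde\eta}$ converges to
$D=V_1-X_1/2+4V_2-2X_2$, which is zero outside arm $a$ and takes the following
values in arm $a$:
\begin{center}
\begin{tabular}{lcccc}
\toprule
 & $Y=1$ & $Y>1,\ C=1$ & $Y=2,\ C=2$ & $Y=3,\ C=2$\\
\midrule
Value of $D$ & $-1/2$ & $1/2$ & $-3/2$ & $5/2$\\
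Probability, jointly with $A=a$ & $1/8$ & $3/16$ & $1/8$ & $1/16$\\
\bottomrule
\end{tabular}
\end{center}
Thus $\widetilde\sigma^2\to\E D^2=18/24$, and
$\sqrt n(\widetilde\theta-\theta)/\widetilde\sigma\rightsquigarrow N(0,17/18)$.
This agrees with Theorem~\ref{thm:main}, since $\lambda_1=3/2$ and $b_1=1/6$.

The ratio $\sigma^2/\tau^2$ can be arbitrarily small. In the same construction
take $S(1)=1/4$ and $\theta=\rho/4$, so that $v_1=\rho(1-\rho)$ and
$b_1=\sqrt\rho/2-\rho$. As $\P(C=2)\to0$, the ratio tends to
$v_1/(v_1+b_1^2)$, and this tends to zero as $\rho\to1$.

The error in the proof of WRD is in the treatment of their remainder $B_{n,1}$.
The influence function of $g_u/\widehat g_u$ is written $\Gamma_{k,a}$ and is
taken outside a sum over $u$. It depends on $u$, so the sum does not telescope.

\begin{remark}
Equation \eqref{eq:E} cannot be dropped either. Take $k=2$ and $i_{\max}=1$,
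with no covariates and no censoring, and use a fixed predictor $x$ with
$x_1=m(1)$ and $x_2\ne m(2)$. The limiting update $x'$ solves
$(1-x_2)\{m(1)-x_1'\}+S(1)\{m(2)-x_2'\}=0$, so both coordinates move. Then
$\widetilde\theta-\theta\to(x_2-x_2')\{m(1)-x_1'\}\ne0$.
\end{remark}

\section{Recommendations and future directions}

For ordinal outcomes, the standard error of WRD needs no change. For
time-to-event outcomes, we recommend replacing $\widetilde\sigma$ by
$\widehat\sigma$, or using the backward pass of Corollary~\ref{cor:back}, which
needs no iteration. The expansion \eqref{eq:linear} below gives joint normality
over arms and times. The delta method therefore covers risk differences,
restricted mean survival times and Mann--Whitney estimands. We have not studied
the variant of the TMLE that also updates the weights, nor censoring that
depends on covariates. In both settings \eqref{eq:balance} would need a
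substitute.

\appendix

\section{The updating step}\label{app:update}

By A1, $\E X_{u+1}/\E V_u=g_{u+1}/g_u$. So \eqref{eq:km} is a product of
finitely many ratios of sample proportions with positive limits, and
\begin{equation}\label{eq:rate}
\widehat g_u-g_u=O_P(n^{-1/2}).
\end{equation}
From now on we work on the event $\widehat g_k\ge g_k/2$, whose probability
tends to one.

For a function $\varphi$ on $[0,1]^k$, let
$|\varphi|_s=\sum_{|\alpha|\le s}\sup|\partial^\alpha\varphi|$. The update
\eqref{eq:update} is the map $\Phi_\gamma$ of the cube to itself given by
\[
\Phi_\gamma(x)_u=\frac{x_u}{x_u+(1-x_u)e^{\gamma_uQ_u(x)}},
\qquad\text{with }\gamma_u=\varepsilon/\widehat g_u .
\]
It is infinitely differentiable in $(\gamma,x)\in\mathbb R^k\times[0,1]^k$. We
have $\widetilde m=T_n(\widehat m)$, where $T_n$ is a composition of $i_{\max}$
such maps, whose parameters converge by A7 and \eqref{eq:rate}. Let $T$ be the
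composition at the limiting parameters, and put $m^*=T(m_1)$. By smoothness,
$f_{n,u}=Q_u\circ T_n$ and $f_u=Q_u\circ T$ satisfy
\begin{equation}\label{eq:smooth}
\widetilde q_u=f_{n,u}(\widehat m),\qquad q_u=f_u(m_1),\qquad
|f_{n,u}-f_u|_{2k}=o_P(1).
\end{equation}
This is all that the proof of Theorem~\ref{thm:main} uses about the updates.

\begin{remark}
Display \eqref{eq:smooth} also holds without a cap on the iterations. Since
$\Phi_0$ is the identity, the chain rule gives, for $\gamma,\gamma'$ in a
bounded set and $s\le2k+1$,
\[
|\varphi\circ\Phi_\gamma|_s\le e^{c|\gamma|}|\varphi|_s,\qquad
|\varphi\circ\Phi_\gamma-\varphi\circ\Phi_{\gamma'}|_{2k}
\le c\,|\gamma-\gamma'|\,|\varphi|_{2k+1}.
\]
Changing one update at a time shows that the composition, in the norm
$|\cdot|_{2k}$, is a Lipschitz function of the sequence of parameters on
bounded subsets of $\ell_1$. This holds first for finitely supported sequences,
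and defines $T$ for summable ones by continuity. Now apply A7.
\end{remark}

\section{Moments of the estimating function}

\begin{lemma}\label{lem:moments}
Assume A1, and let $h_0,\dots,h_k$ be fixed bounded functions of $W$ with
$h_k=1$. Then $\E(M_u\mid W)=0$, $\E\psi(h,g)=\theta$, and
\[
\var\psi(h,g)=\theta(1-\theta)
+\sum_{u=0}^{k-1}\lambda_u\,\E\{(h_u-Z)^2\mid Y>u,A=a\}.
\]
Moreover, with $e_u=\E(\one\{Y>u\}h_u\mid A=a)$, we have
$\E(V_uh_u)=g_ue_u$ and $\E(X_uh_{u-1})=g_ue_{u-1}$.
\end{lemma}

\begin{proof}
The variables $X_u$ and $V_u$ do not involve outcomes outside arm $a$. We may
therefore redraw $Y$ on $\{A\ne a\}$ from the law of $Y$ given $W$ and $A=a$.
Let $w_0=1$ and $w_u=\one\{A=a,C\ge u\}/g_u$. By randomization and A1, the pair
$(W,Y)$ now has its law in arm $a$ and is independent of $(w_u)$. This gives
the last two formulas.

We have $\E w_u=1$ and $\E(w_uw_t)=1/g_{\min(u,t)}$. So the differences
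$N_u=w_u-w_{u+1}$ have mean zero, are uncorrelated, and have variance
$1/g_{u+1}-1/g_u$. Since $M_u=N_u\one\{Y>u\}$, we get $\E(M_u\mid W)=0$. Also
$V_k/g_k=Zw_k=Z-\sum_{u<k}ZM_u$, so that
\[
\psi(h,g)=Z+\sum_{u=0}^{k-1}N_u\,\one\{Y>u\}(h_u-Z).
\]
By independence, the terms of this sum have mean zero and are uncorrelated with
$Z$ and with each other. Adding their variances completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

The next lemma is the only place where the prediction algorithm matters. The
updates are fitted on the whole sample, so conditioning on the training data
\citep{ZvdL,DML} is not enough by itself. We separate the random function
$f_{n,u}$ from its argument by Taylor's formula, the device behind the
Koksma--Hlawka inequality \citep{Zaremba}.

In the Donsker case of A6 we use two standard facts. First, applying a
Lipschitz function to members of finitely many uniformly bounded Donsker
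classes yields a Donsker class \citep[Theorem~2.10.6]{vdVW}. Second, the
empirical process $\mathsf G_n=\sqrt n(\Pn-\P)$ is $O_P(1)$ uniformly over a
Donsker class, and $\mathsf G_n(\xi_n-\xi)=o_P(1)$ whenever $\xi_n$ lies in
the class and $\|\xi_n-\xi\|=o_P(1)$ for a fixed $\xi\in L_2(\P)$
\citep[Lemma~19.24]{vdV}.

\begin{lemma}\label{lem:learner}
Assume A3 and A6. Let $M$ be a bounded function of $O$ with $\E(M\mid W)=0$.
Let $f\in C^{2k}([0,1]^k)$ be fixed, and let $f_n$ be random functions, which
may depend on all the data, with $|f_n-f|_{2k}=o_P(1)$. Then
$d=f_n(\widehat m)-f(m_1)$ satisfies
\[
\Pn|d|=o_P(1),\qquad \Pn(Md)=o_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
On $[0,1]$, Taylor's formula can be written as
\[
\varphi(x)=\varphi(0)(x+1)+\{\varphi'(0)-\varphi(0)\}x
+\int_0^1\varphi''(t)(x-t)_+\,\dd t .
\]
Apply it in each coordinate. Let $\kappa_t(x)=\prod_{u=1}^k(x_u-t_u)_+$, and
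let $\mu$ be the $k$-fold product of the measure that consists of unit masses
at $-1$ and $0$ and Lebesgue measure on $[0,1]$. We obtain
$\varphi(x)=\int\dot\varphi(t)\kappa_t(x)\,\mu(\dd t)$, where
$|\dot\varphi(t)|\le|\varphi|_{2k}$. Take $\varphi=f_n-f$ and write
$G(h)=\sqrt n\,\Pn(Mh)$. Then
\[
|G(d)|\le|f_n-f|_{2k}\int|G\{\kappa_t(\widehat m)\}|\,\mu(\dd t)
+|G\{f(\widehat m)-f(m_1)\}| .
\]
Also $\Pn|d|\le|f_n-f|_{2k}+|f|_1\,\Pn|\widehat m-m_1|$. So it suffices to show
\begin{itemize}
\item[(a)] $\int|G\{\kappa_t(\widehat m)\}|\,\mu(\dd t)=O_P(1)$;
\item[(b)] $G\{f(\widehat m)-f(m_1)\}=o_P(1)$;
\item[(c)] $\Pn|\widehat m-m_1|=o_P(1)$.
\end{itemize}

\emph{Cross-fitted case.} Suppose that in fold $j$ the function $h$ equals a
bounded function $h_j(W)$ determined by the training data of that fold. Given
those data, the summands $Mh_j$ in the fold are independent with mean zero.
Bounding the first absolute moment by the second, fold by fold, gives
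\[
\E|G(h)|\le\sup|M|\,\sum_{j=1}^J\E\|h_j\| .
\]
Since $0\le\kappa_t\le2^k$ and $\mu$ is finite, the integral in (a) has bounded
expectation. By A3 and bounded convergence, $\E\|\widehat m_j-m_1\|\to0$. As
$f$ is Lipschitz, the display gives (b). Finally,
$\E\,\Pn|\widehat m-m_1|\le\sum_j\E\|\widehat m_j-m_1\|$ gives (c).

\emph{Donsker case.} Let $m'$ range over the working model and $t$ over
$[-1,1]^k$. By the first fact, the classes $\{M\kappa_t(m')\}$, $\{Mf(m')\}$
and $\{|m'-m_1|\}$ are Donsker. Members of the first two have mean zero, so
$\sqrt n\,\Pn=\mathsf G_n$ on them. The second fact and A3, applied to the
three classes in turn, give (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start from \eqref{eq:E} and make three substitutions.

\emph{Replace $\widetilde q$ by $q$.} Let $d_u=\widetilde q_u-q_u$. By
\eqref{eq:smooth} and Lemmas~\ref{lem:moments} and~\ref{lem:learner}, we have
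$\Pn|d_u|=o_P(1)$ and $\Pn(M_ud_u)=o_P(n^{-1/2})$. By \eqref{eq:rate},
$\sup|\widehat M_u-M_u|=O_P(n^{-1/2})$. The second form in \eqref{eq:psi} gives
\[
\Pn\{\psi(\widetilde q,\widehat g)-\psi(q,\widehat g)\}
=\sum_{u<k}\Pn(M_ud_u)+\sum_{u<k}\Pn\{(\widehat M_u-M_u)d_u\}
=o_P(n^{-1/2}).
\]

\emph{Replace $q$ by $h=q-b$.} By \eqref{eq:balance},
$\Pn\psi(q,\widehat g)=\Pn\psi(h,\widehat g)$ exactly.

\emph{Replace $\widehat g$ by $g$.} By the definition of $b_u$, we have
$\E(\one\{Y>u\}h_u\mid A=a)=\theta$ for every $u$. So $V_uh_u-X_uh_{u-1}$ has
mean zero, by Lemma~\ref{lem:moments}. The first form in \eqref{eq:psi} gives
\[
\Pn\{\psi(h,\widehat g)-\psi(h,g)\}
=\sum_{u=1}^k\left(\frac1{\widehat g_u}-\frac1{g_u}\right)
\Pn(V_uh_u-X_uh_{u-1})=O_P(n^{-1}).
\]

Together, the three substitutions show that
\begin{equation}\label{eq:linear}
\widetilde\theta=\Pn\psi(q-b,g)+o_P(n^{-1/2}).
\end{equation}
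By Lemma~\ref{lem:moments}, $\psi(q-b,g)$ has mean $\theta$ and variance
$\sigma^2\ge\theta(1-\theta)>0$. The central limit theorem gives
$\sqrt n(\widetilde\theta-\theta)\rightsquigarrow N(0,\sigma^2)$.

It remains to find the limits of the variance estimators. We have
$\Pn|d_u|\to0$, $\widehat g\to g$ and $\widetilde\theta\to\theta$ in
probability, and hence $\widehat b\to b$. All the functions involved are
bounded, so the law of large numbers and Lemma~\ref{lem:moments} give
\[
\widehat\sigma^2\to\var\psi(q-b,g)=\sigma^2,\qquad
\widetilde\sigma^2\to\var\psi(q,g)=\sigma^2+\sum_{u=0}^{k-1}\lambda_ub_u^2 .
\]
Finally, $\widetilde\theta=\Pn\widetilde q_0$ tends both to $\theta$ and to
$\E q_0$, so $b_0=0$. Slutsky's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:back}]
Each update is a map $\Phi_\gamma$ with only one nonzero coordinate in
$\gamma$, so \eqref{eq:smooth} holds. The score equation of the update at time
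$u$ is $\Pn(V_u\widetilde q_u-X_u\widetilde q_{u-1})=0$. It involves only the
hazards at times $u,\dots,k$, which later updates leave unchanged. Dividing by
$\widehat g_u$ and summing gives \eqref{eq:E} exactly. Passing to the limit
gives $e_u=e_{u-1}$ in Lemma~\ref{lem:moments} with $h=q$. Since $e_k=\theta$,
every $e_u$ equals $\theta$. Thus every $b_u$ is zero, and $\tau=\sigma$.
\end{proof}

\begin{remark}
If $\theta\in\{0,1\}$, the hypotheses cannot hold. The sample mean of the first
form in \eqref{eq:psi}, summed over the nonempty risk sets, still tends to
$e_0+\sum_u(e_u-e_{u-1})=\theta$, with $h=q$. But $\widetilde\theta\to\E q_0$,
which lies in $(0,1)$ by A3 and A7. This contradicts \eqref{eq:E}.
\end{remark}

\end{document}
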